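\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathsf L}
\newcommand{\LK}{[\![}
\newcommand{\RK}{]\!]}
\newcommand{\red}{{\text{\rm red}}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{On elasticities of Mori monoids and noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhong proved that a locally finitely generated monoid realizes, as an asymptotic elasticity, every rational number between the infimum and the supremum of its asymptotic elasticities. We extend this theorem to a class of monoids that also contains all noetherian domains of finite elasticity and all C-monoids, and we show that it fails for general noetherian domains. We settle the conjecture of Anderson and Pruis for noetherian domains: $\lim \max \LL(a^n)/n$ is always rational, while $\lim \min \LL(a^n)/n$ is rational if the integral closure is module-finite and can be irrational otherwise. Furthermore, we prove that every order in an algebraic number field is fully elastic.
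\end{abstract}

\maketitle

\section{Introduction}\label{1}

All monoids in this paper are commutative and cancellative, and a domain is said to have a monoid-theoretic property if its monoid of nonzero elements has it. Let $H$ be a BF-monoid, so that the set $\LL(a)$ of factorization lengths of each $a \in H$ is finite and nonempty. The elasticity of a non-unit $a$ is $\rho(a)=\max\LL(a)/\min\LL(a)$, and $\rho(H)$ is the supremum of these numbers. Following Chapman, Holden, and Moore \cite{CHM}, $H$ is called {\it fully elastic} if each rational $q$ with $1<q<\rho(H)$ is the elasticity of an element. Transfer Krull monoids are fully elastic \cite{GZ}, and so are monoids having a prime element and accepted elasticity (\cite{BCCKW}; see also \cite{GK}).

The asymptotic theory starts from the limits
\[
\rho_*(a)=\lim_{n\to\infty}\frac{\min\LL(a^n)}{n}\quad\text{and}\quad \rho^*(a)=\lim_{n\to\infty}\frac{\max\LL(a^n)}{n}
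\]
of Anderson and Pruis \cite{AP}, who conjectured their rationality in Krull domains and in noetherian domains. The Krull case and some noetherian cases were proved in \cite{GH92, AACS}, and the general noetherian case is recorded as open in \cite{Zh19}. The quotient $\overline\rho(a)=\rho^*(a)/\rho_*(a)=\lim \rho(a^n)\in \mathbb R_{\ge1}\cup\{\infty\}$ is the {\it asymptotic elasticity} of the non-unit $a$ \cite{BCHM}. Let $\overline R(H)$ be the set of all asymptotic elasticities. Then $H$ is {\it asymptotic fully elastic} if $\overline R(H)$ contains each rational $q$ with $\inf\overline R(H)<q<\rho(H)$.

Let $\LK a\RK$ denote the monoid of all divisors of powers of $a$. Zhong \cite[Theorem 1.1]{Zh19} proved the following. If $H$ is {\it locally finitely generated}, meaning that all $\LK a\RK_\red$ are finitely generated, then $H$ is asymptotic fully elastic, and it is fully elastic if moreover $\inf\overline R(H)=1$. The hypothesis is restrictive outside the Krull setting. It excludes, for instance, $\Q+X\Q(i)[X]$ and every order of infinite elasticity in a number field. We replace it by two weaker conditions. We say that
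\begin{itemize}
\item $H$ is {\it admissible} if, for every $a\in H$, the monoid $\LK a\RK$ is $v$-noetherian and its complete integral closure is a Krull monoid;
\item $H$ has {\it bounded atoms} if, for every $a\in H$, the function $\rho^*$ is bounded on the set of atoms of $\LK a\RK$.
\end{itemize}
Every noetherian domain is admissible. Locally finitely generated monoids and $v$-noetherian monoids with nonempty conductor satisfy both conditions (Example \ref{ex:classes} and Lemma \ref{lem:bounded}). Our main result reads as follows.

\begin{theorem}\label{thm1}
Let $H$ be an admissible monoid.
\begin{enumerate}
\item $\rho^*(a)$ is rational for all $a\in H$. If $H$ has bounded atoms, then so is $\rho_*(a)$.
\item $H$ is asymptotic fully elastic in each of the following cases.
\begin{enumerate}
\item $\rho(\LK a\RK)<\infty$ for every $a\in H$.
\item $H$ has bounded atoms and is locally tame.
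\item $H$ has bounded atoms and a prime element.
\end{enumerate}
\item Suppose that $H$ has bounded atoms and that, for every $a\in H$, each element of the complete integral closure of $\LK a\RK$ has a power in $\LK a\RK$. Then $H$ is asymptotic fully elastic and every asymptotic elasticity is the elasticity of an element. In particular, $H$ is fully elastic if $\inf\overline R(H)=1$.
\end{enumerate}
\end{theorem}

Part 3 contains Zhong's theorem. Let $\overline D$ denote the integral closure of a domain $D$.

\begin{corollary}\label{cor}
Noetherian domains of finite elasticity and {\rm C}-monoids are asymptotic fully elastic. Moreover, the following hold for every noetherian domain $D$.
\begin{enumerate}
\item $\rho^*$ takes only rational values on $D$.
\item If $\overline D$ is a finite $D$-module, then $\rho_*$ takes only rational values. If in addition $D$ is locally tame or has a prime element, then $D$ is asymptotic fully elastic.
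\item If $\overline D$ is a finite $D$-module and each of its elements has a power in $D$, then each rational $q$ with $\inf \overline R(D)<q<\rho(D)$ is the elasticity of an element.
\end{enumerate}
\end{corollary}

One would like to have Zhong's theorem and the rationality of $\rho_*$ for all noetherian domains. Both statements are false, already in dimension one.

\begin{theorem}\label{thm2}~
\begin{enumerate}
\item For every real number $\lambda$ with $0\le\lambda<1$ there are a one-dimensional noetherian domain $D$ and an element $a\in D$ with $\rho_*(a)=\lambda$. Thus the conjecture of Anderson and Pruis fails.
\item There is a one-dimensional noetherian domain $D$, with $\overline D$ a finite $D$-module, such that $\overline R(D)=\{1,\infty\}$ and the elasticities of all elements lie in $\frac12\N$. Thus $D$ is neither asymptotic fully elastic nor fully elastic, although $\inf\overline R(D)=1$.
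\end{enumerate}
\end{theorem}

Realizing exact elasticities is harder than realizing asymptotic ones: a C-monoid with a prime element need not be fully elastic (Example \ref{ex:C}). For weakly Krull domains the obstruction can be overcome. For finite class groups, the first assertion of the next theorem was known in the seminormal case \cite[Theorem 4.2]{Zh19}.

\begin{theorem}\label{thm3}
Let $D$ be a $v$-noetherian weakly Krull domain with nonzero conductor $\mathfrak f=(D:\widehat D)$ such that every class of $\mathcal C_v(D)$ contains a height-one prime not containing $\mathfrak f$. If $\rho(D)=\infty$, then $D$ is fully elastic. Furthermore, every order in an algebraic number field is fully elastic.
\end{theorem}

We do not know whether a noetherian domain with finite elasticity and $\inf\overline R(D)=1$ must be fully elastic.

Section \ref{2} collects the tools. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{3}, Theorem \ref{thm3} in Section \ref{4}, and Theorem \ref{thm2} in Section \ref{5}.

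\section{Background on monoids and their arithmetic}\label{2}

We follow the conventions of \cite{GH06}. Vectors in $\Q^s$ are ordered componentwise. For $y\in\Q_{\ge0}^s$, we write $|y|$ for the sum of its coordinates and $\supp y$ for the set of indices of its nonzero coordinates. Dickson's Lemma states that a subset of $\N_0^s$ has only finitely many minimal elements.

\smallskip\noindent{\bf Monoids.}
Let $H$ be a monoid with unit group $H^\times$ and quotient group $\mathsf q(H)$. For $X\subset\mathsf q(H)$ we put $(H:X)=\{g\in\mathsf q(H)\mid gX\subset H\}$. The complete integral closure $\widehat H$ consists of all $g\in\mathsf q(H)$ for which some $c\in H$ satisfies $cg^n\in H$ for all $n\in\N$, and $(H:\widehat H)$ is the conductor. A Krull monoid is a monoid having a divisor homomorphism into a free abelian monoid. If $S\subset H$ is divisor-closed, then $S=H\cap\mathsf q(S)$, and elements of $S$ have the same sets of lengths in $S$ and in $H$.

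We use the following facts on $v$-noetherian (or Mori) monoids.
\begin{itemize}
\item[(M1)] $H$ is $v$-noetherian if and only if every $X\subset H$ has a finite subset $E$ with $(H:X)=(H:E)$. Such monoids are BF-monoids \cite[Proposition 2.1.10 and Theorem 2.2.9]{GH06}.
\item[(M2)] If $H$ is $v$-noetherian and $(H:\widehat H)\ne\emptyset$, then $\widehat H$ is Krull \cite[Theorem 2.3.5]{GH06}.
\item[(M3)] If $H$ is $v$-noetherian and $c\in H$, then there is an $\omega\in\N$ such that, whenever $c$ divides a product of elements of $H$, it divides a subproduct with at most $\omega$ factors \cite[Theorem 4.2]{GHa}.
\end{itemize}

\begin{lemma}\label{lem:mori}
Let $H$ be a $v$-noetherian monoid.
\begin{enumerate}
\item If $g\in\widehat H$, $z\in H$, and $zg\in H$, then there is a $k\in\N$ such that $z^kg^n\in H$ for all $n\in\N_0$.
\item Every divisor-closed submonoid $S\subset H$ is $v$-noetherian and satisfies $\widehat S=\widehat H\cap\mathsf q(S)$. In particular, $H$ is admissible if $\widehat H$ is Krull.
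\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $X=\{g^n\mid n\in\N_0\}$. Applying (M1) to a translate $cX\subset H$, we find $k\in \N$ with $(H:X)=(H:\{1,g,\ldots,g^k\})$. The latter set contains $z^k$.

2. The criterion in (M1) passes to $S$, because $(S:X)=(H:X)\cap\mathsf q(S)$ for $X\subset S$. If $g=y/z\in\widehat H$ with $y,z\in S$, then 1. yields $z^kg^n\in H\cap\mathsf q(S)=S$ for all $n$. Thus $\widehat S=\widehat H\cap\mathsf q(S)$, and $\widehat S\hookrightarrow\widehat H$ is a divisor homomorphism.
\end{proof}

\begin{example}\label{ex:classes}~

1. A noetherian domain $D$ is $v$-noetherian, and $\widehat D=\overline D$ is Krull by the Mori--Nagata Theorem. So $D$ is admissible. Its conductor is nonzero if and only if $\overline D$ is a finite $D$-module.

2. A $v$-noetherian monoid with nonempty conductor is admissible by (M2). C-monoids (submonoids $H$ of a factorial monoid $F$ with $H\cap F^\times=H^\times$ and finite reduced class semigroup) are of this kind, and they are locally tame \cite[Theorems 2.9.11 and 3.3.4]{GH06}.

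3. If $S_\red$ is finitely generated, then $S$ is $v$-noetherian, $\widehat S$ is Krull and equals the root closure of $S$, and $\rho(S)<\infty$ \cite[Section 2.7 and Theorem 3.1.4]{GH06}. In view of \eqref{eq:basic} below, locally finitely generated monoids satisfy the hypotheses of Theorem \ref{thm1}.3.
\end{example}

\smallskip\noindent{\bf Arithmetic of monoids.}
Let $H$ be a BF-monoid; note that admissible monoids are BF-monoids. We put $\LL(x)=\{0\}$ for units $x$. Since $\LL(x)+\LL(y)\subset\LL(xy)$, every non-unit $x$ satisfies
\begin{equation}\label{eq:basic}
\rho_*(x)\le\min\LL(x)\le\max\LL(x)\le\rho^*(x)\le\rho(\LK x\RK)\min\LL(x)\,.
\end{equation}
In particular, $\rho(x)\le\overline\rho(x)\le\rho(H)$, and so $\sup\overline R(H)=\rho(H)$ unless $H$ is a group. If $p$ is a prime element, then $\LL(p^kx)=k+\LL(x)$ for all $x\in H$ and $k \in \N_0$.

The monoid $H$ is {\it locally tame} if for each atom $u$ there is a bound $N$ with the following property: every factorization of a multiple of $u$ can be turned into one containing $u$ by replacing at most $N$ atoms by at most $N$ atoms. In this case, for each $c\in H$ there is a constant $\kappa$ such that
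\begin{equation}\label{eq:tame}
\min\LL(x)\le\min\LL(cx)+\kappa\quad\text{for all }x\in H\,.
\end{equation}

\section{Admissible monoids}\label{3}

We express $\rho^*$ and $\rho_*$ as the values of two linear programs. Dickson's Lemma is the classical tool in this area (compare \cite{GH92, AACS}). Two further ideas, bounding the valuations of atoms by means of (M3) and absorbing superfluous prime divisors into almost integral elements, occur in \cite{Zh20}, where $\rho(H)$ is studied for monoids with nonempty conductor such that $\widehat H$ has torsion class group.

Throughout this section, $H$ is admissible and $S=\LK a\RK$ for a non-unit $a\in H$. The Krull monoid $\widehat S$ is defined by a family of homomorphisms $\mathsf q(S)\to\Z$, almost all of which vanish at $a$. Those vanishing at $a$ vanish on $S$ and hence on $\mathsf q(S)$. So there is a homomorphism
\[
v\colon\mathsf q(S)\to\Z^s\quad\text{with}\quad\widehat S=\{g\in\mathsf q(S)\mid v(g)\ge0\}\,.
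\]
If $x\in S$ and $v(x)=0$, then $x^{-1}\in\widehat S$. Hence some element of $S$ is divisible by all powers of $x$, and $x$ is a unit.

Choose $b_1,\ldots,b_m\in S$ such that $v(b_1),\ldots,v(b_m)$ are the minimal elements of $v(S\setminus S^\times)$. For $y\in\Q_{\ge0}^s$ we define
\[
f^*(y)=\max\Big\{\sum_{i=1}^m\lambda_i\ \Big|\ \lambda_i\in\Q_{\ge0},\ \sum_{i=1}^m\lambda_iv(b_i)\le y\Big\}\,.
\]
This function is monotone, superadditive, and homogeneous. We have $f^*(y)=0$ if and only if $\supp y$ contains none of the sets $\supp v(b_i)$.

\begin{lemma}\label{lem:max}~
\begin{enumerate}
\item $\rho^*(x)=f^*(v(x))$ for all $x\in S$.
\item If $g\in\widehat S$ with $f^*(v(g))=0$, $c\in S$, $n \in \N$, and $cg^n\in S$, then $\max\LL(cg^n)\le|v(c)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Each atom $u$ of $S$ satisfies $v(u)\ge v(b_i)$ for some $i$. Thus $\max\LL(x^n)\le nf^*(v(x))$ for all $n$. Conversely, take an optimal solution $(\lambda_i)$ for $v(x)$ and a common denominator $N$. Then
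\begin{equation}\label{eq:maxdec}
x^N=zg\,,\quad\text{where}\quad z=\prod_ib_i^{N\lambda_i}\quad\text{and}\quad g\in\widehat S\,.
\end{equation}
By Lemma \ref{lem:mori}.1 there is a $k$ with $z^kg^n\in S$ for all $n$. Hence $z^{n-k}$ divides $x^{Nn}$ in $S$ for $n\ge k$, and $\max\LL(x^{Nn})\ge(n-k)Nf^*(v(x))$. Now let $n\to\infty$.

2. For every atom $u$ of $S$, the vector $v(u)$ has a positive coordinate outside $\supp v(g)$. The coordinates of $v(cg^n)$ outside $\supp v(g)$ add up to at most $|v(c)|$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $H$ is $v$-noetherian with nonempty conductor, or if $\rho(\LK x\RK)<\infty$ for all $x\in H$, then $H$ has bounded atoms.
\end{lemma}

\begin{proof}
The second case follows from \eqref{eq:basic}. In the first case, let $c\in(H:\widehat H)$ and let $\omega$ be as in (M3). Let $u$ be an atom of $S$. Rounding down an optimal solution for $v(u)$, we obtain $u=h_1\cdots h_kg$ with non-units $h_i\in S$, $g\in\widehat S\subset\widehat H$, and $k\ge\rho^*(u)-m$. Since $cg\in H$ and $c$ divides $cu=h_1\cdots h_k(cg)$, we may renumber so that $c$ divides $h_1\cdots h_l(cg)$ for some $l\le\omega$. Then $h_1\cdots h_lg\in H$ and $u=(h_1\cdots h_lg)h_{l+1}\cdots h_k$. As $u$ is an atom, $k-l\le1$. Therefore $\rho^*(u)\le\omega+m+1$.
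\end{proof}

For the next two lemmas we assume that $H$ has bounded atoms. Let $C$ be the set of nonnegative vectors in the $\Q$-span of $v(\mathsf q(S))$. Every element of $C$ has a positive integer multiple in $v(\widehat S)$. The set $Z=\{y\in C\mid f^*(y)=0\}$ is the union of the rational polyhedral cones $\{y\in C\mid\supp y\subset I\}$, where $I$ runs over the subsets of $\{1,\ldots,s\}$ containing no $\supp v(b_i)$. Hence the set $\Phi$ of finite sums of elements of $Z$ is a rational polyhedral cone.

\begin{lemma}\label{lem:finite}
There are atoms $u_1,\ldots,u_r$ of $S$ such that every atom $u$ of $S$ satisfies $v(u)\in v(u_i)+Z$ for some $i$.
\end{lemma}

\begin{proof}
Let $\beta\in\N$ be an upper bound for $\rho^*$ on the atoms of $S$. Let $N$ be $\beta+1$ times the largest coordinate of the vectors $v(b_i)$. For an atom $u$, put $I(u)=\{j\mid v_j(u)\ge N\}$. This set contains no $\supp v(b_i)$, since otherwise $v(u)\ge(\beta+1)v(b_i)$ and $\rho^*(u)\ge\beta+1$.

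Call two atoms $u,u'$ equivalent if $I(u)=I(u')$ and $v_j(u)=v_j(u')$ for all $j\notin I(u)$. There are finitely many classes. From each class choose, by Dickson's Lemma, finitely many atoms realizing the minimal values of $v$ on that class, and let $u_1,\ldots,u_r$ be the chosen atoms. For each atom $u$ there is an equivalent $u_i$ with $v(u)\ge v(u_i)$. The difference lies in $C$ and has its support in $I(u)$, so it lies in $Z$.
\end{proof}

For $y$ in the convex cone generated by $v(S)$ we may now define
\[
f_*(y)=\min\Big\{\sum_{i=1}^r\mu_i\ \Big|\ \mu_i\in\Q_{\ge0},\ y-\sum_{i=1}^r\mu_iv(u_i)\in\Phi\Big\}\,.
\]
Both $f^*$ and $f_*$ are values of linear programs with rational data in which only the right-hand side depends on $y$. By linear programming duality, $f^*$ is the minimum and $f_*$ is the maximum of finitely many linear forms with rational coefficients.

\begin{lemma}\label{lem:min}
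For $x\in S\setminus S^\times$, we have $\rho_*(x)=f_*(v(x))$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\LK x\RK=S$.
\item[(ii)] $H$ is locally tame.
\item[(iii)] $\rho(S)<\infty$.
\item[(iv)] Every element of $\widehat S$ has a power in $S$.
\end{enumerate}
In case {\rm (iv)}, there is moreover an $n\in\N$ with $\rho(x^n)=\overline\rho(x)$.
\end{lemma}

\begin{proof}
Put $\mu=f_*(v(x))$. By Lemma \ref{lem:finite}, a factorization of $x^n$ of length $l$ gives a feasible solution of value $l$ for $nv(x)$. Thus $\rho_*(x)\ge\mu$.

For the converse, take an optimal solution and clear denominators. We get $N,t\in\N$ and an equation
\[
x^N=zg_1\cdots g_t\,,
\]
where $z$ is a product of $N\mu$ atoms of $S$, $g_i\in\widehat S$, and $v(g_i)\in Z$. (The equation holds at first only up to a factor in the kernel of $v$, which we absorb into $g_1$.) Choose $c\in S$ with $cg_i^n\in S$ for all $i$ and $n$. Since $c^tx^{Nn}=z^n\prod_i(cg_i^n)$, Lemma \ref{lem:max}.2 gives
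\begin{equation}\label{eq:absorb}
\min\LL(c^tx^{Nn})\le nN\mu+t|v(c)|\quad\text{for all }n\in\N\,.
\end{equation}

(i) We may replace $c$ by any multiple in $S$, and hence by a power of $x$. Then \eqref{eq:absorb} yields $\rho_*(x)\le\mu$.

(ii) Combine \eqref{eq:absorb} with \eqref{eq:tame}.

(iii) Put $g=g_1\cdots g_t$. Then $c^tg^n\in S$ and $\min\LL(c^tg^n)\le t|v(c)|$. By Lemma \ref{lem:max}.1 and \eqref{eq:basic},
\[
nf^*(v(g))\le\rho^*(c^tg^n)\le\rho(S)\,t\,|v(c)|\quad\text{for all }n\in\N\,,
\]
whence $f^*(v(g))=0$. Since $zg\in S$, there is a $k$ with $z^kg^n\in S$ for all $n$. Now $x^{Nn}=z^{n-k}(z^kg^n)$, and Lemma \ref{lem:max}.2 gives $\min\LL(x^{Nn})\le nN\mu+|v(z^k)|$ for $n\ge k$. Thus $\rho_*(x)\le\mu$.

(iv) Each $g_i$ has a power in $S$. As $\rho^*$ vanishes at this power, it is a unit. Hence some power $x^{n_1}$ is associated to a product of $n_1\mu$ atoms, and $\rho_*(x)\le\mu$. Similarly, the element $g$ in \eqref{eq:maxdec} satisfies $f^*(v(g))=0$ by optimality, so it has a power in $S^\times$. Hence $\max\LL(x^{n_2})\ge n_2\rho^*(x)$ for some $n_2$. For $n=n_1n_2$ we obtain $\min\LL(x^n)=n\rho_*(x)$ and $\max\LL(x^n)=n\rho^*(x)$.
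\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Part 1 follows from Lemma \ref{lem:max}.1 and Lemma \ref{lem:min}(i), applied to $S=\LK a\RK$.

In parts 2 and 3, $H$ has bounded atoms (for 2(a) use Lemma \ref{lem:bounded}). Let $q\in\Q$ with $\inf\overline R(H)<q<\rho(H)$, and choose non-units $b,c\in H$ with $\overline\rho(b)<q<\overline\rho(c)$.

In case 2(c), let $p$ be a prime element. By part 1, there are $k,l\in\N$ with $k/l=(\rho^*(c)-q\rho_*(c))/(q-1)$. Then
\[
\overline\rho(p^kc^l)=\frac{k+l\rho^*(c)}{k+l\rho_*(c)}=q\,.
\]

In cases 2(a), 2(b), and 3, put $S=\LK bc\RK$. Lemmas \ref{lem:max} and \ref{lem:min} show that $\rho^*=f^*\circ v$ and $\rho_*=f_*\circ v$ on all non-units of $S$. The function
\[
h(\tau)=(f^*-qf_*)\big((1-\tau)v(b)+\tau v(c)\big)\qquad(\tau \in \Q,\ 0\le\tau\le1)
\]
is the minimum of finitely many affine functions with rational coefficients, and $h(0)<0<h(1)$. So it has a rational zero $\tau=l/(k+l)$ with $k,l\in\N$. Then $x=b^kc^l$ satisfies $q\rho_*(x)=\rho^*(x)>0$, that is, $\overline\rho(x)=q$. The remaining assertions of part 3 follow from the last statement of Lemma \ref{lem:min}.
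\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Combine Theorem \ref{thm1} with Example \ref{ex:classes} and Lemma \ref{lem:bounded}. For the last assertion, note that $\widehat S\subset\overline D$ and $D\cap\mathsf q(S)=S$ for $S=\LK a\RK$.
\end{proof}

The next example shows that the condition on powers in Theorem \ref{thm1}.3 cannot be replaced by 2(b) and 2(c), even taken together.

\begin{example}\label{ex:C}
Consider the additive monoid
\[
T=\{(n,n)\mid n\in\N_0\}\cup\{(n_1,n_2)\in\N_{\ge3}^2\mid n_1\equiv n_2 \!\!\pmod 3\}\,.
\]
Membership in $T$ depends only on $\min\{n_i,3\}$ and on $n_i$ modulo $3$. So $H=\N_0\times T$ is a C-monoid, and it has a prime element. The atoms of $T$ are $u=(1,1)$ and the {\it large} atoms $(3,3k)$ and $(3k,3)$ with $k\ge2$.

Let $x=(n_1,n_2)\in T$ with $n_1\le n_2$ and $|\LL(x)|>1$, and let $r\in\{0,1,2\}$ be the residue of $n_1$ modulo $3$. There is exactly one factorization of $x$ with at most one large atom, and it is the longest one. Its length is $n_1$ if $n_1=n_2$, and $n_1-2$ otherwise. All other factorizations contain at least two large atoms and at least $r$ copies of $u$. Write $x-ru=(3k,3l)$, so that $l \ge k\ge2$. If $k\ge3$, then $x=ru+(3,3l-3)+(3k-3,3)$ is a factorization. If $k=2$, then each of the other factorizations has length $r+2$.

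Hence $\min\LL(x)=r+2$, and $\max\LL(x)-\min\LL(x)$ is not divisible by $3$. It follows that $\rho(H)=\infty$, whereas no element of $H$ has elasticity $4$.
\end{example}

\section{Weakly Krull domains}\label{4}

Let $D$ be as in Theorem \ref{thm3} and $G=\mathcal C_v(D)$. We recall the standard reduction (see \cite[Proposition 2.10.7 and Theorem 3.7.1]{GH06} and \cite[Section 4]{Zh19}). Only finitely many height-one primes $\mathfrak p$ contain $\mathfrak f$. For each of them, $D_{\mathfrak p}$ is a one-dimensional local domain whose complete integral closure is a semilocal principal ideal domain, and the conductor is nonzero. The number of maximal ideals of this closure is the {\it rank} of $D_{\mathfrak p}$. Let $T$ be the product of the monoids $(D_{\mathfrak p}\setminus\{0\})_\red$, and let $\iota\colon T\to G$ be the class map. Then $D$ has the same sets of lengths as the $T$-block monoid
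\[
B=\{St\in\mathcal F(G)\times T\mid\sigma(S)+\iota(t)=0\}\,.
\]
Here $\mathcal F(G)$ is the free abelian monoid of sequences over $G$, and $\sigma(S)$ is the sum of the terms of $S$. The sequence with the single term $0$ is a prime element of $B$. The monoid $\mathcal B(G)=B\cap\mathcal F(G)$ of zero-sum sequences is divisor-closed in $B$. We put $\delta(x)=\max\LL(x)-\min\LL(x)$ for $x\in B$.

For the next three lemmas, suppose that $G$ is finite and that one of the rings $A=D_{\mathfrak p}$ has rank $s\ge2$. We only use elements of $B$ whose $T$-part comes from $A$. They form a divisor-closed submonoid, and we write elements of $A$ for their classes modulo $A^\times$.

Let $\mathfrak m$ be the maximal ideal and $K$ the quotient field of $A$. Let $v_1,\ldots,v_s$ be the normalized valuations of $\widehat A$; each is positive on $\mathfrak m$. There is an $\alpha\in\N$ such that
\begin{equation}\label{eq:cond}
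\{y\in K\mid v_j(y)\ge\alpha\text{ for all }j\}\subset\mathfrak m\,.
\end{equation}
We regard $\iota$ as a homomorphism $K^\times\to G$, and we use weak approximation for $v_1,\ldots,v_s$ freely. Our goal is the following statement.
\begin{itemize}
\item[$(*)$] For every $d\in\N$ there is a sequence of elements $x\in B$ along which $d\mid\delta(x)$, $\min\LL(x)$ is bounded, and $\delta(x)\to\infty$.
\end{itemize}

\begin{lemma}\label{lem:large}
If $|G|\ge3$, then $(*)$ holds.
\end{lemma}

\begin{proof}
Let $e=|G|$ and $N\ge\alpha$. Choose $y,y'\in\mathfrak m$ with $v_1(y)=v_2(y')=\alpha$ and with all their other valuations equal to $N$. Put $t=y^ey'^e$. Both $y^e$ and $y'^e$ lie in $B$ and have only factorizations of length at most $e\alpha$. Thus $\min\LL(t)\le2e\alpha$. On the other hand, fix a nonzero $u\in\mathfrak m$ with $\iota(u)=0$. By \eqref{eq:cond}, any given power of $u$ divides $t$ once $N$ is large. Thus $M:=\max\LL(t)\to\infty$ as $N\to\infty$.

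Since $|G|\ge3$, the monoid $\mathcal B(G)$ is not half-factorial. So we may fix $S_0\in\mathcal B(G)$, independent of $N$, with $\delta(S_0)\ge d+6e\alpha$. Then
\[
\delta(S_0t)\ge\delta(S_0)+\delta(t)\ge M+4e\alpha+d\,.
\]
Starting from $x=S_0t$, we repeat the following step as long as possible. Choose a shortest factorization of $x$ in which some atom contains two terms $g,h\in G$, and replace these two terms by the single term $g+h$. Call the result $x'$.

The modified atom is again an atom, so $\min\LL(x')\le\min\LL(x)$. In a longest factorization of $x$, combine the atoms containing $g$ and $h$ if they are distinct, and then make the same replacement. This shows that $\max\LL(x')\ge\max\LL(x)-1$. Hence $\delta(x')\ge\delta(x)-1$.

The process ends with an element $0^kS_1t$, where $S_1\in\mathcal B(G)$ has no term $0$. In a shortest factorization of this element every atom contains at most one term from $G$. Writing $|S_1|$ for the number of terms, and noting that atoms of $\mathcal B(G)$ dividing $S_1$ have at least two terms, we get
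\[
|S_1|\le\min\LL(S_1t)\le2e\alpha+|S_1|/2\,.
\]
So $|S_1|\le4e\alpha$. In any factorization of $S_1t$, the atoms without a term from $G$ multiply to a divisor of $t$ in $B$. Hence $\delta(0^kS_1t)\le\max\LL(S_1t)\le M+4e\alpha$.

Therefore $\delta$ takes every integer value between $M+4e\alpha$ and $M+4e\alpha+d$ during the process. One of these values is divisible by $d$, and $\min\LL(x)\le\min\LL(S_0)+2e\alpha$ throughout.
\end{proof}

For small class groups we use the addition in $A$. For each $j$, the set
\[
U_j=\{z\in K^\times\mid v_i(z-1)\ge\alpha\text{ for all }i\ne j\}
\]
is a group with $v_j(U_j)=\Z$ and $v_i(U_j)=\{0\}$ for $i\ne j$.

\begin{lemma}\label{lem:deform}
Let $0\ne w\in\mathfrak m$ and $z\in U_j$ with $v_j(w)\ge2\alpha$ and $v_j(wz)\ge2\alpha$. Then $wz\in\mathfrak m$, and $w$ is an atom of $A$ if and only if $wz$ is.
\end{lemma}

\begin{proof}
If $y\in\mathfrak m$, $\zeta\in U_j$, $v_j(y)\ge\alpha$, and $v_j(y\zeta)\ge\alpha$, then $y\zeta-y\in\mathfrak m$ by \eqref{eq:cond}, and so $y\zeta\in\mathfrak m$. In particular, $wz\in\mathfrak m$.

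By symmetry, it remains to show that $wz$ is not an atom if $w=yy'$ with $y,y'\in\mathfrak m$. We may assume that $v_j(y)\ge\alpha$. If $v_j(yz)\ge\alpha$, then $wz=(yz)y'$ is a product of two non-units of $A$. Otherwise $v_j(y')>\alpha$. Choose $\zeta\in U_j$ with $v_j(y\zeta)=\alpha$. Then $v_j(y'z\zeta^{-1})\ge\alpha$, and both factors of $wz=(y\zeta)(y'z\zeta^{-1})$ lie in $\mathfrak m$.
\end{proof}

\begin{lemma}\label{lem:small}
If $|G|\le2$, then $(*)$ holds.
\end{lemma}

\begin{proof}
Give an atom $w$ of $A$ the weight $\gamma(w)=1$ if $\iota(w)=0$, and $\gamma(w)=\frac12$ otherwise. For nonzero $t\in\mathfrak m$, let $m(t)$ and $M(t)$ be the smallest and the largest total weight of a factorization of $t$ in $A$. Then $m(t)\in\frac12\Z$, and $m(t)\in\Z$ if and only if $\iota(t)=0$.

Choose an atom $w_0$ minimizing the positive integer $v_1(w_0)/\gamma(w_0)$, and put $u=w_0^{1/\gamma(w_0)}$. Then $\iota(u)=0$, $M(tu)\ge M(t)+1$, and $M(t)\le v_1(t)/v_1(u)$ for all $t$. Thus, for fixed $t$, the sequence $M(tu^k)-k$ in $\frac12\Z$ is nondecreasing and bounded, and hence eventually constant.

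Choose $z_j\in U_j$ with $v_j(u/z_j-1)\ge\alpha$. Then $v_j(z_j)=v_j(u)>0$, and $u/(z_1\cdots z_s)\in1+\mathfrak m\subset A^\times$ by \eqref{eq:cond}. Call $t\in K^\times$ {\it deep} if $v_j(t)\ge8\alpha(\alpha+v_j(u))$ for all $j$. A deep $t$ can be written as $yy'$ with $y,y'\in\mathfrak m$ and $v_1(y)=v_2(y')=\alpha$. So $m(t)\le2\alpha$, and a factorization of least weight has at most $4\alpha$ atoms. For each $j$, such a factorization therefore contains an atom $w$ with $v_j(w)\ge2\alpha+2v_j(u)$.

By Lemma \ref{lem:deform}, multiplying or dividing this atom by $z_j$ or $z_j^2$ gives an atom again. The weight changes by at most $\frac12$, and it does not change in the case of $z_j^2$, because $\iota(z_j^2)=0$. Applying this to $t$, $tz_j$, and $tz_j^2$, we obtain
\[
|m(tz_j)-m(t)|\le\tfrac12\quad\text{and}\quad m(tz_j^2)=m(t)\quad\text{for all deep }t\,.
\]
In particular, $m(tu^2)=m(t)$. Thus the integer $\varphi(t)=m(tu)-m(t)$ satisfies $\varphi(tu)=-\varphi(t)$ and $|\varphi(tz_j)-\varphi(t)|\le1$. Consequently $\varphi$ vanishes at one of the elements $t,\ tz_1,\ tz_1z_2,\ \ldots,\ tz_1\cdots z_s$. So we may fix a deep $t$ such that $m(tu^k)=m(t)$ for all $k\in\N_0$.

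If $G$ is trivial, put $x_k=tu^k$ and $i=0$. If $G=\{0,g\}$ has order two, fix $i\ge4\alpha$ with $ig=\iota(t)$ and put $x_k=g^itu^k\in B$. We claim that
\begin{equation}\label{eq:weights}
\min\LL(x_k)=\tfrac i2+m(tu^k)\quad\text{and}\quad\max\LL(x_k)=\tfrac i2+M(tu^k)\,.
\end{equation}
This is clear for trivial $G$. Otherwise give each term $g$ the weight $\frac12$. If we decompose an atom of $B$ dividing $x_k$ into terms $g$ and atoms of $A$, then the classes form a minimal zero-sum sequence, so the total weight is $1$. Hence $\LL(x_k)$ lies between the two asserted values.

To attain the lower value, take a factorization of $tu^k$ of least weight, pair each atom of class $g$ with a term $g$, and pair the remaining terms $g$ with each other. All resulting factors are atoms of $B$. To attain the upper value, take a factorization of greatest weight and pair all atoms and terms of class $g$ arbitrarily. This writes $x_k$ as a product of $\frac i2+M(tu^k)$ non-units of $B$, and \eqref{eq:weights} follows.

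So $\min\LL(x_k)$ is constant and $\delta(x_k)-k$ is eventually constant, which proves $(*)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Suppose that $\rho(D)=\infty$. If $G$ is infinite, then every finite nonempty subset of $\N_{\ge2}$ is a set of lengths of $\mathcal B(G)$ by Kainrath's theorem \cite{Ka}, and we are done. Let $G$ be finite.

Assume that all $D_{\mathfrak p}$ with $\mathfrak p\supset\mathfrak f$ have rank one. Then the valuations of their atoms are bounded, because their conductors are nonzero. Moreover, every atom of $B$ is a product of at most $|G|$ atoms of $\mathcal F(G)\times T$. Adding the number of terms of $S$ and the valuations of the components of $t$ defines a homomorphism $B\to\N_0$ that is positive and bounded on atoms. This gives $\rho(D)<\infty$, a contradiction.

So some $D_{\mathfrak p}$ has rank at least two, and $(*)$ holds by Lemmas \ref{lem:large} and \ref{lem:small}. Let $q=(n+d)/n$ with $n,d\in\N$. By $(*)$ there is an $x\in B$ with $\delta(x)>0$ such that $k=n\delta(x)/d-\min\LL(x)\in\N_0$. As in \cite{BCCKW}, we multiply by a power of a prime element and obtain
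\[
\rho(0^kx)=\frac{\delta(x)+n\delta(x)/d}{n\delta(x)/d}=q\,.
\]

Finally, let $D$ be an order in an algebraic number field. It satisfies the general hypotheses of the theorem \cite[Section 2.11]{GH06}, so only the case $\rho(D)<\infty$ remains. Then $D$ is locally finitely generated \cite[Example 2.1.4]{Zh19}. Since $D$ has a prime element, $\inf\overline R(D)=1$, and Theorem \ref{thm1}.3 applies.
\end{proof}

\section{Two one-dimensional noetherian domains}\label{5}

The first domain is cut out by a derivation. This way of producing noetherian rings without finite normalization is due to Ferrand and Raynaud \cite{FR} (see also \cite{Ol}). The point here is to tie the pole orders at two different primes to each other.

\begin{proof}[\bf Proof of Theorem \ref{thm2}.1]
Put $\theta=1/(1-\lambda)\ge1$. Let $k=\Q(t_1,t_2,\ldots)$ be a rational function field in countably many variables, and set
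\[
A=k[Y]\,,\quad y_1=Y\,,\quad y_2=Y-1\,,\quad a=y_1y_2\,,\quad e_j=y_1^{\lfloor\theta j\rfloor}y_2^{\,j}\quad(j\in\N_0)\,.
\]
Let $\partial$ be the derivation of $k(Y)$ with $\partial Y=0$ and $\partial t_j=1/e_j$ for $j\in\N$. We consider the subring
\[
D=\{f\in A\mid\partial f\in A\}\,.
\]
Since $\partial A\subset A[1/a]$ and $\partial a=0$, we have $D[1/a]=A[1/a]$.

\smallskip
\noindent{\bf Step 1.} {\it $D$ is noetherian and one-dimensional.}

Let $f,h\in A$ and put $w=h-\partial f\in A[1/a]$. For large $j$, both $e_jw$ and $e_j\partial w$ lie in $aA$. Then
\begin{equation}\label{eq:lift}
r=f+t_je_jw\quad\text{satisfies}\quad r\in f+aA\quad\text{and}\quad\partial r=h+t_je_j\partial w\in h+aA\,.
\end{equation}
In particular, $r\in D$. Hence the ring homomorphism
\[
D\to(A/aA)[\varepsilon]/(\varepsilon^2)\,,\qquad r\mapsto r+(\partial r)\varepsilon\,,
\]
is surjective. Its kernel is $aD$. So $D/aD$ is artinian, and the primes of $D$ containing $a$ are finitely generated and maximal.

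Let $P$ be a nonzero prime of $D$ with $a\notin P$. Then $P=D\cap\pi A[1/a]$ for an irreducible polynomial $\pi\in A$ not dividing $a$. The map $A\to A[1/a]/\pi A[1/a]$ is surjective, so there is an $h\in A$ with $h-\partial\pi\in\pi A[1/a]$. For $f=\pi$, the element $r$ of \eqref{eq:lift} lies in $P$ and is a unit modulo $aD$. Thus $a$ is a unit modulo $rD$, and $D/rD\cong A[1/a]/rA[1/a]$ is artinian. So $P$ is finitely generated and maximal. Cohen's Theorem completes Step 1.

\smallskip
\noindent{\bf Step 2.} {\it The atoms of $\LK a\RK$.}

For $c\in k^\times$, let $c_j$ be the partial derivative of $c$ with respect to $t_j$. Let $J(c)$ be the largest $j$ with $c_j\ne0$, and $J(c)=0$ if $c\in\Q$. Then $J(cc')\le\max\{J(c),J(c')\}$ and $\partial c=\sum_jc_j/e_j$. Both exponents of $e_j$ increase strictly with $j$, so the leading poles of $\partial c$ cannot cancel. Hence, for $n_1,n_2\in\N_0$,
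\[
cy_1^{n_1}y_2^{n_2}\in D\quad\text{if and only if}\quad e_{J(c)}\ \text{divides}\ y_1^{n_1}y_2^{n_2}\ \text{in}\ A\,.
\]
In particular, $D^\times=D \cap k^\times=\Q^\times$, and these elements make up $\LK a\RK$.

Up to units, each of them is $ce_{J(c)}$ times a monomial in $y_1,y_2$. If $J(c)\ge1$ and $ce_{J(c)}$ is a product of two elements of $D$, then one factor is divisible by $e_{J(c)}$ in $A$, and the other one is a unit. So, up to units, the atoms of $\LK a\RK$ are $y_1$, $y_2$, and the elements $ce_{J(c)}$ with $J(c)\ge1$.

\smallskip
\noindent{\bf Step 3.} {\it $\rho_*(a)=\lambda$.}

The homomorphism $cy_1^{n_1}y_2^{n_2}\mapsto n_2-n_1/\theta$ is at most $1$ on all these atoms, and it maps $a^n$ to $n\lambda$. Thus $\min\LL(a^n)\ge n\lambda$. Conversely, for $n\ge2\theta$ and $j=\lfloor n/(2\theta)\rfloor$,
\[
a^n=(t_je_j)\,(t_j^{-1}e_j)\;y_1^{\,n-2\lfloor\theta j\rfloor}\,y_2^{\,n-2j}
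\]
is a factorization of length $n\lambda+O(1)$.
\end{proof}

The second domain arises by gluing two points of a principal ideal domain with carefully chosen primes. We obtain the latter by repeatedly adjoining indeterminates and localizing, in the spirit of Claborn's realization theorem \cite{Cl}, and we split primes by means of the rings $A[Z,f/Z]$ studied in \cite{AA}.

\begin{lemma}\label{lem:pid}
There are a principal ideal domain $A$ with non-associated primes $p,q$, a field $K$ with a valuation $w\colon K^\times\to\Z$, and epimorphisms $\sigma,\tau\colon A\to K$ with kernels $pA$ and $qA$ such that the function
\[
\psi(f)=w(\sigma f)-w(\tau f)\qquad(f\in A\setminus(pA\cup qA))
\]
has the following properties.
\begin{enumerate}
\item $\psi$ vanishes on $A^\times$, and $\psi(\pi)=\pm1$ for each prime $\pi$ not associated to $p$ or $q$. Both signs occur.
\item For each $c\in K^\times$ with $w(c)=0$ there is an $\varepsilon\in A^\times$ with $\tau\varepsilon=c\,\sigma\varepsilon$.
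\end{enumerate}
\end{lemma}

\begin{proof}
By a {\it stage} we mean data $(A,K,w,\sigma,\tau)$ as follows. The ring $A\supset\Q[Y]$ is a countable noetherian factorial domain in which $p=Y$ and $q=Y-1$ are prime. The field $K$ carries a surjective valuation $w\colon K^\times\to\Z$. The homomorphisms $\sigma,\tau\colon A\to K$ have kernels $pA$ and $qA$, the field $K$ is the quotient field of both images, and $\psi$ vanishes on $A^\times$.

We start with $A=\Q[Y]$, $K=\Q$, the $2$-adic valuation, and the evaluations at $0$ and $1$. A stage can be extended in three ways. In (b) and (c), $f$ is a prime not associated to $p$ or $q$.

\begin{enumerate}
\item[(a)] Given $c\in K^\times$ and $e\in\Z$, pass to $A[Z]$ and $K(X)$, with $\sigma Z=X$, $\tau Z=cX$, and $w(\sum k_iX^i)=\min_i(w(k_i)+ie)$. The pair $(w(\sigma Z),w(\tau Z))$ can be any element of $\Z^2$.
\item[(b)] If $\psi(f)=0$, pass to $A[1/f]$.
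\item[(c)] If $|\psi(f)|\ge2$, apply (a) so that $\psi(Z)=\pm1$ has the sign of $\psi(f)$, and then pass to $A'=A[Z,f/Z]\cong A[Z,Z']/(ZZ'-f)$.
\end{enumerate}

Clearly (a) and (b) yield stages. In (c), the elements $Z$ and $Z'=f/Z$ are prime, and $A'[1/Z]=A[Z,Z^{-1}]$. So $A'$ is factorial by Nagata's criterion, and $A'^\times=A^\times$. For each prime $\pi\in A$ not associated to $f$, the ring $A'/\pi A'$ embeds in $(A/\pi A)[Z,Z^{-1}]$. Hence $\pi$ stays prime, and the extensions of $\sigma,\tau$ have the required kernels. Thus (c) yields a stage, and $|\psi(Z')|=|\psi(f)|-1$.

Call a prime {\it good} if it is associated to $p$ or $q$, or if its $\psi$-value is $\pm1$. Good primes remain good primes under (a), (b), and (c). Each of the following tasks can be carried out by finitely many extensions, and it stays fulfilled afterwards.
\begin{itemize}
\item {\it Make a given nonzero element a unit times a product of good primes.} Apply (b) and (c) repeatedly to its other prime factors.
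\item {\it Given $c$ with $w(c)=0$, provide a unit as in property 2.} Apply (a), and then (b) with $f=Z$.
\item {\it Make two non-associated good primes $f,g$ comaximal.} Using (a) twice, adjoin $Z,Z'$ so that the nonzero ones among $\sigma(Zf)$, $\tau(Zf)$, $\sigma(Z'g)$, $\tau(Z'g)$ have valuation $0$. Then $Zf+Z'g$ is prime, and both of its images have valuation $0$ by the definition of $w$ in (a). Invert it by (b).
\end{itemize}
Each stage presents countably many tasks. By a diagonal enumeration we obtain an ascending sequence of stages in which every task is eventually carried out. Let $(A,K,w,\sigma,\tau)$ be its union.

Good primes are prime in $A$, and every nonzero element is a unit times a product of them. So $A$ is factorial. Non-associated primes are comaximal, and hence $A$ is a principal ideal domain. Therefore $\sigma(A)$ and $\tau(A)$ are fields, and both equal $K$. Since $(\sigma,\tau)\colon A\to K\times K$ is surjective, $\psi$ takes positive and negative values. All assertions follow.
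\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}.2]
With the notation of Lemma \ref{lem:pid}, let
\[
D=\{f\in A\mid\sigma f=\tau f\}\,.
\]
Then $pqA\subset D$ and $A=D+Dp$. By the Eakin--Nagata Theorem, $D$ is noetherian. It is one-dimensional, $\overline D=A$, and $D^\times=D\cap A^\times$.

Write a nonzero $f\in A$ as $f=\varepsilon p^kq^lh_+h_-$, where $\varepsilon\in A^\times$ and $h_\pm$ is a product of $n_\pm$ primes of $\psi$-value $\pm1$. If $f\in D$, then either $k=l=0$ and $n_+=n_-$, in which case we call $f$ {\it regular}, or $k,l\ge1$, in which case we call $f$ {\it singular}. Conversely, every $f$ with $k,l\ge1$ lies in $D$. By property 2, every $f$ with $k=l=0$ and $n_+=n_-$ has an associate in $D$.

If a regular element divides $f\in D$ in $A$, then it divides $f$ in $D$. Consequently, the regular atoms are the regular elements with $n_+=n_-=1$. A singular element has a regular non-unit divisor if and only if $n_+,n_-\ge1$, and it is a product of two singular elements if and only if $k,l\ge2$. So the singular atoms are the singular elements with $\min\{k,l\}=1$ and $\min\{n_+,n_-\}=0$.

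Let $f\in D$ be a nonzero non-unit. There are three cases.
\begin{itemize}
\item If $f$ is regular, then $\LL(f)=\{n_+\}$.
\item If $\min\{k,l\}=1$, then every factorization of $f$ has exactly one singular atom, and $\LL(f)=\{1+\min\{n_+,n_-\}\}$.
\item If $k,l\ge2$, then $f=(\varepsilon pq^{l-1}h_+)(p^{k-1}qh_-)$ is a product of two atoms, and $\min\LL(f)=2$.
\end{itemize}
Thus all elasticities lie in $\frac12\N$. Regular non-units exist, and they have asymptotic elasticity $1$. If $f$ is singular, then $\rho(f^n)\ge n/2$ for all $n\ge2$, whence $\overline\rho(f)=\infty$. Therefore $\overline R(D)=\{1,\infty\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} D.D. Anderson and D.F. Anderson, \emph{The ring $R[X,r/X]$}, in: Zero-dimensional Commutative Rings, Marcel Dekker, 1995.

\bibitem{AACS} D.D. Anderson, D.F. Anderson, S.T. Chapman, and W.W. Smith, \emph{Rational elasticity of factorizations in Krull domains}, Proc. Amer. Math. Soc. \textbf{117} (1993), 37--43.

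\bibitem{AP} D.F. Anderson and P. Pruis, \emph{Length functions on integral domains}, Proc. Amer. Math. Soc. \textbf{113} (1991), 933--937.

\bibitem{BCCKW} P. Baginski, S.T. Chapman, C. Crutchfield, K.G. Kennedy, and M. Wright, \emph{Elastic properties and prime elements}, Results Math. \textbf{49} (2006), 187--200.

\bibitem{BCHM} P. Baginski, S.T. Chapman, M.T. Holden, and T.A. Moore, \emph{Asymptotic elasticity in atomic monoids}, Semigroup Forum \textbf{72} (2006), 134--142.

\bibitem{CHM} S.T. Chapman, M.T. Holden, and T.A. Moore, \emph{Full elasticity in atomic monoids and integral domains}, Rocky Mountain J. Math. \textbf{36} (2006), 1437--1455.

\bibitem{Cl} L. Claborn, \emph{Specified relations in the ideal group}, Michigan Math. J. \textbf{15} (1968), 249--255.

\bibitem{FR} D. Ferrand and M. Raynaud, \emph{Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 295--311.

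\bibitem{GH92} A. Geroldinger and F. Halter-Koch, \emph{On the asymptotic behaviour of lengths of factorizations}, J. Pure Appl. Algebra \textbf{77} (1992), 239--252.

\bibitem{GH06} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GHa} A. Geroldinger and W. Hassler, \emph{Local tameness of $v$-noetherian monoids}, J. Pure Appl. Algebra \textbf{212} (2008), 1509--1524.

\bibitem{GK} A. Geroldinger and M.A. Khadam, \emph{On the arithmetic of monoids of ideals}, Ark. Mat. \textbf{60} (2022); arXiv:2106.00968.

\bibitem{GZ} A. Geroldinger and Q. Zhong, \emph{Sets of arithmetical invariants in transfer Krull monoids}, J. Pure Appl. Algebra \textbf{223} (2019), 3889--3918.

\bibitem{Ka} F. Kainrath, \emph{Factorization in Krull monoids with infinite class group}, Colloq. Math. \textbf{80} (1999), 23--30.

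\bibitem{Ol} B. Olberding, \emph{A counterpart to Nagata idealization}, J. Algebra \textbf{365} (2012), 199--221.

\bibitem{Zh19} Q. Zhong, \emph{On elasticities of locally finitely generated monoids}, arXiv:1807.11523.

\bibitem{Zh20} Q. Zhong, \emph{On the arithmetic of Mori monoids and domains}, arXiv:1811.00777.

\end{thebibliography}

\end{document}
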